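\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{properties}{Manifold Properties}

\newcommand{\spam}{\mathop{\mathrm{span}}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\comps}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\inj}{\mathrm{r}_{\M}}

\numberwithin{equation}{section}
\title{Least Squares Approximation on Manifolds:\\ Bounding the $L_2$-projector with One Test Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

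\begin{document}
\maketitle

\begin{abstract}
Hangelbroek, Narcowich, Sun and Ward proved that the least squares projector onto a space with a local, stable basis is uniformly bounded on $L_p$, $1\le p\le\infty$. We give a half-page proof, in which the orthogonality relation is tested against a single function. It needs no Gram matrix, no duality and no interpolation, and it bounds the projector pointwise. We also give a short proof of their theorem on the stability of Lagrange bases.
\end{abstract}

\section{Introduction}

The aim of this article is to simplify the proof of the main theorem of Hangelbroek, Narcowich, Sun and Ward \cite[Theorem 5.1]{HNSW}. Let $\Xi$ be a finite subset of a compact Riemannian manifold $\M$, and let
$$X:=\spam_{\xi\in\Xi}v_\xi\subset C(\M).$$
The least squares approximant $T_\Xi f\in X$ to $f\in L_1(\M)$ is determined by
\begin{equation}\label{orth}
\langle T_\Xi f,g\rangle=\langle f,g\rangle,\qquad g\in X.
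\end{equation}
Suppose that $\Xi$ is quasiuniform, and that the basis is {\em local} ($v_\xi$ decays exponentially away from $\xi$) and {\em stable} ($L_p$ norms in $X$ are comparable to $\ell_p$ norms of coefficients). The theorem says that the norm of $T_\Xi$ on $L_p$ is then bounded independently of $\#\Xi$ and of $p\in[1,\infty]$. Its chief application is to spaces spanned by Sobolev kernels, whose Lagrange bases were shown to be local in \cite{HNW}.

Results of this type go back to Descloux \cite{Des} and Douglas, Dupont and Wahlbin \cite{DDW} for finite elements; for splines, see de Boor \cite{dB} and Shadrin \cite{Sha}. In those settings the Gram matrix $\mathbf G$ of the basis is banded, whereas here it is full. The proof in \cite{HNSW}, on which the later accounts \cite{HNW2,HNRW} rely, has four stages:
\begin{enumerate}
\item the entries of $\mathbf G$ are shown to decay away from the diagonal;
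\item $\mathbf G^{-1}$ is bounded on $\ell_\infty$, by cutting $\mathbf G$ to a band, applying the polynomial approximation argument of Demko, Moss and Smith \cite{DMS}, summing along rows, and balancing the bandwidth against the remainder;
\item this is combined with bounds for the synthesis map $V$ and its adjoint to control $T_\Xi=V\mathbf G^{-1}V^*$ on $L_\infty$;
\item duality and the Riesz--Thorin theorem give the other values of $p$.
\end{enumerate}
The second stage can be shortened by known means. One can use Jaffard's theorem \cite{Jaf} on inverses of localized matrices, keeping track of constants as in \cite[Lemma 5.5.1]{Pey} or \cite{PPZ}; see also Romero's explicit estimates for dual bases \cite{Rom}. The quickest way we know is to conjugate $\mathbf G$ by an exponential weight and apply Schur's test, following Combes and Thomas \cite{CT}; a recent account for full matrices is \cite[Appendix B]{CPT}. Each of these devices proves decay of $\mathbf G^{-1}$, so one must still pass from the basis to the matrix and from the matrix back to the projector.

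We dispense with the matrix. Multiplying the coefficients of $T_\Xi f$ by the square of a slowly decaying weight produces a function $g\in X$. Inserting it in (\ref{orth}) shows directly that $|T_\Xi f|$ is dominated by a local average of $|f|$, which settles all $p$ at once. This one computation replaces the four stages, and its only auxiliary result is Schur's test for an exponential kernel, proved below. It also assumes less: stability is needed only from below and only for $p=2$, and the mesh ratio plays no role. Nor do we require closely spaced centers, as \cite[Proposition 4.1]{HNSW} does.

The weight itself is an old idea. Exponential weights appear in \cite{CT}, and testing an equation against the solution times a squared weight is the method of Agmon \cite{Agm} and, for finite elements, of Nitsche \cite{Nit}. Weighted estimates for finite element $L_2$ projectors are developed in \cite{CrT,Bom,DST}, and Bramble, Pasciak and Steinbach \cite{BPS} rescale nodal coefficients by a weight and by its reciprocal. What we add is the observation that a single majorant controls the approximant, the test function and the error caused by the weight, all pointwise; see (\ref{three}). This is what makes matrix estimates and compact supports unnecessary.

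Section~\ref{prep} fixes notation and contains Schur's test. Section~\ref{Cond} states the assumptions on the basis and reproves the stability theorem \cite[Theorem 3.10]{HNSW}. Section~\ref{LS} contains the test function argument, and Section~\ref{Main} deduces the main theorem and its corollaries. Closing remarks are in Section~\ref{Conclusion}, and the Appendix checks the assumptions for Sobolev kernels. The main theorem rests only on Lemma~\ref{schur}, its one-line consequence Proposition~\ref{upper}, and Proposition~\ref{pointwise}. No result of \cite{HNSW} is used anywhere.

\section{Background and Notation}\label{prep}

\subsection{Manifolds}

Let $\M$ be a compact, connected, smooth Riemannian manifold of dimension $d$, without boundary. Its injectivity radius satisfies $0<\inj\le\diam\M$. The balls $B(x,r)$ are open. A finite set $\Xi\subset\M$ with at least two points has {\em mesh norm}, {\em separation radius} and {\em mesh ratio}
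$$h:=\max_{x\in\M}\dist(x,\Xi),\qquad q:=\tfrac12\min_{\xi\ne\zeta}\dist(\xi,\zeta),\qquad \rho:=h/q.$$
Sets with a common bound on $\rho$ are called {\em quasiuniform}. Apart from the application to kernels, we use only the metric, the measure and the following standard facts.

\begin{properties}
There are positive constants $\alpha_\M,\omega_\M,K_\M$ such that, for every $x\in\M$ and every $\Xi$,
\begin{enumerate}
\item $\vol B(x,r)\le\omega_\M r^d$ for $r>0$, and $\vol B(x,r)\ge\alpha_\M r^d$ for $0<r\le\inj$;
\item $\#\bigl(\Xi\cap B(x,R)\bigr)\le K_\M(R/q)^d$ for $R\ge q$.
\end{enumerate}
\end{properties}

These are the standing hypotheses of \cite{HNSW}. The upper volume bound is stated there for $r\le\inj$, and it extends to all $r$, with a larger constant, because $\vol\M<\infty$.

\subsection{Scaling and Schur's test}

It is convenient to take $q$ as the unit of length. Given $\nu>0$, which will be the decay rate of the basis, define a metric $D$ and a measure $\mu$ by
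$$D(x,y):=\lambda\,\frac{\dist(x,y)}{q},\qquad \lambda:=\frac{\nu\,\inj}{2\diam\M},\qquad \mu:=q^{-d}\vol.$$
{\em The norms $\|f\|_p$ and inner products of functions are taken with respect to $\mu$.} Thus $\|f\|_p=q^{-d/p}\|f\|_{L_p(\M)}$. This normalization affects neither $T_\Xi$ nor its operator norms $\|T_\Xi\|_p$. For $a\in\comps^\Xi$, $\|a\|_p$ is the usual $\ell_p$ norm.

\begin{lemma}[Schur's test]\label{schur}
Let each of $\sigma,\tau$ be either $\mu$ or the counting measure on $\Xi$. There is a constant $\Lambda$, depending only on $\M$ and $\nu$, such that for $0<t\le1$, $1\le p\le\infty$ and $F\in L_p(\sigma)$,
$$\Big\|\int e^{-tD(\cdot,y)}|F(y)|\dif\sigma(y)\Big\|_{L_p(\tau)}\le\Lambda t^{-d}\,\|F\|_{L_p(\sigma)}.$$
\end{lemma}

\begin{proof}
Both measures give a ball of radius $Rq$ mass at most $K(1+R)^d$, where $K:=\max(\omega_\M,K_\M)$. Hence, for every $x\in\M$,
\begin{align*}
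\int e^{-tD(x,y)}\dif\sigma(y)&=\int_0^\infty\sigma\{y\colon tD(x,y)<r\}\,e^{-r}\dif r\\
&\le t^{-d}K\int_0^\infty(1+r/\lambda)^de^{-r}\dif r=:\Lambda t^{-d},
\end{align*}
and likewise for $\tau$. This proves the case $p=\infty$. For $p<\infty$, H\"older's inequality gives
$$\Big(\int e^{-tD(x,y)}|F(y)|\dif\sigma(y)\Big)^p\le(\Lambda t^{-d})^{p-1}\int e^{-tD(x,y)}|F(y)|^p\dif\sigma(y),$$
and it remains to integrate in $x$ with respect to $\tau$.
\end{proof}

\subsection{Sobolev kernels}

For an integer $m>d/2$, let $\kappa_{m,\M}$ be the reproducing kernel of $W_2^m(\M)$ for the inner product $\sum_{k=0}^m\int_\M\langle\nabla^ku,\nabla^kv\rangle_x\dif x$, with $\nabla$ the covariant derivative. Put $S(\kappa_{m,\M},\Xi):=\spam_{\xi\in\Xi}\kappa_{m,\M}(\cdot,\xi)$. The {\em Lagrange function} $\chi_\xi$ is the element of this space that equals $1$ at $\xi$ and $0$ on the rest of $\Xi$. It has the least $W_2^m$ norm among all functions with these values.

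\section{Condition of a Local Basis}\label{Cond}

Let $(v_\xi)_{\xi\in\Xi}$ be a basis of $X\subset C(\M)$. It is {\em stable}, with condition numbers $0<c_1\le c_2$, if
\begin{equation}\label{comparison}
c_1\|a\|_p\le\Big\|\sum_{\xi\in\Xi}a_\xi v_\xi\Big\|_p\le c_2\|a\|_p,\qquad a\in\comps^\Xi,\quad 1\le p\le\infty.
\end{equation}
This is \cite[(3.1)]{HNSW}, with the factor $q^{d/p}$ absorbed into $\mu$. The following three assumptions also come from that paper. Only the second enters the main theorem.

\begin{assumption}[Lagrange Basis]\label{Lagrange}
$v_\xi(\xi)=1$, and $v_\xi$ vanishes on $\Xi\setminus\{\xi\}$.
\end{assumption}

\begin{assumption}[Localization]\label{Decay}
For some $C_1,\nu>0$ and all $\xi\in\Xi$, $x\in\M$,
$$|v_\xi(x)|\le C_1\exp\Big(-\nu\,\frac{\min(\dist(x,\xi),\inj)}{q}\Big).$$
\end{assumption}

Since $\min(r,\inj)\ge r\,\inj/\diam\M$ for $0\le r\le\diam\M$, this implies
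\begin{equation}\label{decay}
|v_\xi(x)|\le C_1e^{-2D(x,\xi)}.
\end{equation}

\begin{assumption}[H\"older Continuity]\label{Holder}
For some $C_2>0$, $0<\epsilon\le1$ and all $\xi\in\Xi$, $x,y\in\M$,
$$|v_\xi(x)-v_\xi(y)|\le C_2\bigl(\dist(x,y)/q\bigr)^\epsilon.$$
\end{assumption}

\subsection{Upper bounds}

The upper bound in (\ref{comparison}) uses only half of the decay in (\ref{decay}). We keep the other half for Section~\ref{LS}.

\begin{proposition}\label{upper}
Under Assumption \ref{Decay}, put $A:=C_1\Lambda$. For $b\in\comps^\Xi$ and $1\le p\le\infty$, the continuous function
$$U_b(x):=\sum_{\xi\in\Xi}|b_\xi v_\xi(x)|\,e^{D(x,\xi)}$$
satisfies $\|\sum_\xi b_\xi v_\xi\|_p\le\|U_b\|_p\le A\|b\|_p$.
\end{proposition}

\begin{proof}
By (\ref{decay}), $|\sum_\xi b_\xi v_\xi|\le U_b\le C_1\sum_\xi e^{-D(\cdot,\xi)}|b_\xi|$. Apply Lemma~\ref{schur}.
\end{proof}

\subsection{Lower bounds and stability}

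The main theorem takes stability as a hypothesis, so this subsection is needed only for the application to kernels. As in \cite{HNSW}, we look at small balls around the centers. We then bound the oscillation on these balls, as is customary in sampling theory (see \cite{AG}). A geometric mean of the two available estimates replaces the three-part decomposition of \cite[Lemmas 3.8 and 3.9]{HNSW}.

\begin{theorem}\label{stable}
Under Assumptions \ref{Lagrange}, \ref{Decay} and \ref{Holder}, the estimate (\ref{comparison}) holds with $c_1,c_2$ depending only on $\M$, $C_1$, $\nu$, $C_2$ and $\epsilon$.
\end{theorem}

\begin{proof}
Proposition~\ref{upper} gives $c_2=A$. Fix $0<\gamma\le\inj/\diam\M$ so small that $\delta:=e^\lambda(2C_1C_2\gamma^\epsilon)^{1/2}$ satisfies $\delta\Lambda\le1/2$. The balls $B_\xi:=B(\xi,\gamma q)$ are disjoint, and $\mu(B_\xi)\ge\alpha_\M\gamma^d$.

Let $x\in B_\xi$, so that $D(x,\xi)\le\lambda$. Then $|v_\zeta(x)-v_\zeta(\xi)|$ is at most $C_2\gamma^\epsilon$, and by (\ref{decay}) it is at most $2C_1e^{2\lambda}e^{-2D(\xi,\zeta)}$. It is therefore at most the geometric mean $\delta e^{-D(\xi,\zeta)}$ of these numbers. For $s=\sum_\zeta a_\zeta v_\zeta$ we have $s(\xi)=a_\xi$, so
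$$|a_\xi|\le\beta_\xi+\delta\sum_{\zeta\in\Xi}e^{-D(\xi,\zeta)}|a_\zeta|,\qquad\text{where }\beta_\xi:=\inf_{B_\xi}|s|.$$
Lemma~\ref{schur} gives $\|a\|_p\le\|\beta\|_p+\frac12\|a\|_p$. Hence
$$\|s\|_p\ge(\alpha_\M\gamma^d)^{1/p}\|\beta\|_p\ge\tfrac12\min(1,\alpha_\M\gamma^d)\,\|a\|_p,$$
which is the lower bound.
\end{proof}

\section{A Pointwise Bound for the $L_2$-projector}\label{LS}

\begin{proposition}\label{pointwise}
Suppose that Assumption \ref{Decay} holds, and that the lower bound in (\ref{comparison}) holds for $p=2$. Put $\theta:=c_1^2/(2A^2)$. Then, for all $f\in L_1(\M)$ and $z\in\M$,
\begin{equation}\label{ptw}
|T_\Xi f(z)|\le\frac1\theta\int_\M e^{-\theta D(z,x)}|f(x)|\dif\mu(x).
\end{equation}
\end{proposition}

\begin{proof}
Proposition~\ref{upper} shows that $c_1\le A$, so $\theta\le1/2$. Fix $z$ and let $w(x):=e^{-\theta D(z,x)}$. By the triangle inequality and the convexity of the exponential,
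\begin{equation}\label{slow}
\frac{w(x)}{w(y)}\le e^{D(x,y)}\qquad\text{and}\qquad\Big|1-\frac{w(x)}{w(y)}\Big|\le e^{\theta D(x,y)}-1\le\theta e^{D(x,y)}.
\end{equation}
Write the coefficients of $s:=T_\Xi f$ in the form $b_\xi/w(\xi)$, and consider the three elements of $X$
$$s=\sum_{\xi\in\Xi}\frac{b_\xi}{w(\xi)}\,v_\xi,\qquad u:=\sum_{\xi\in\Xi}b_\xi v_\xi,\qquad g:=\sum_{\xi\in\Xi}w(\xi)\,b_\xi v_\xi.$$
At every point $x\in\M$ we have
\begin{equation}\label{three}
|s|\le U_b/w,\qquad |g|\le w\,U_b,\qquad \bigl|\,|u|^2-s\bar g\,\bigr|\le\theta\,U_b^2.
\end{equation}
Indeed, the first two inequalities follow term by term from (\ref{slow}). So does the third, because
$$|u|^2-s\bar g=\sum_{\xi,\zeta\in\Xi}\Big(1-\frac{w(\zeta)}{w(\xi)}\Big)\,b_\xi v_\xi\,\overline{b_\zeta v_\zeta}$$
and $e^{D(\xi,\zeta)}\le e^{D(x,\xi)}e^{D(x,\zeta)}$.

Integrate the third inequality, and use $\langle s,g\rangle=\langle f,g\rangle$ and $|g|\le wU_b$. By Proposition~\ref{upper}, both $\|U_b\|_2$ and $\|U_b\|_\infty$ are at most $A\|b\|_2$, so
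$$c_1^2\|b\|_2^2\le\|u\|_2^2\le|\langle f,g\rangle|+\theta\|U_b\|_2^2\le A\|b\|_2\,\|wf\|_1+\tfrac12c_1^2\|b\|_2^2.$$
Thus $\|b\|_2\le2Ac_1^{-2}\|wf\|_1$. Since $w(z)=1$, we conclude that
$$|s(z)|\le U_b(z)\le A\|b\|_2\le\theta^{-1}\|wf\|_1,$$
which is (\ref{ptw}).
\end{proof}

\section{Main Results}\label{Main}

The following statement contains \cite[Theorem 5.1]{HNSW}, where all of (\ref{comparison}) is assumed and the bound is also allowed to depend on $\rho$ and $c_2$.

\begin{theorem}\label{main}
Let the basis $(v_\xi)_{\xi\in\Xi}$ of $X$ satisfy Assumption \ref{Decay} and, for $p=2$, the lower bound in (\ref{comparison}). Then for all $1\le p\le\infty$,
$$\|T_\Xi\|_p\le\mathcal K:=\Lambda\Big(\frac{2\Lambda^2C_1^2}{c_1^2}\Big)^{d+1},$$
where $\Lambda$ depends only on $\M$ and $\nu$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{schur}, with $\sigma=\tau=\mu$ and $t=\theta$, to (\ref{ptw}). This gives $\|T_\Xi f\|_p\le\Lambda\theta^{-d-1}\|f\|_p=\mathcal K\|f\|_p$.
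\end{proof}

\begin{corollary}\label{nearbest}
With the same hypotheses, for $1\le p\le\infty$ and $f\in L_p(\M)$,
$$\|f-T_\Xi f\|_{L_p(\M)}\le(1+\mathcal K)\inf_{s\in X}\|f-s\|_{L_p(\M)}.$$
\end{corollary}

\begin{proof}
For $s\in X$ we have $f-T_\Xi f=(f-s)-T_\Xi(f-s)$.
\end{proof}

We also recover the results for kernels, \cite[Corollaries 3.11 and 5.3]{HNSW}. As in that paper, the decay of the Lagrange functions is taken from the earlier work \cite{HNW}.

\begin{corollary}\label{kernels}
Let $m>d/2$ be an integer and let $\Xi$ have mesh ratio at most $\rho$. The Lagrange basis of $S(\kappa_{m,\M},\Xi)$ is stable, and the $L_2$ projector onto this space is bounded and gives near-best approximation in every $L_p$, $1\le p\le\infty$. All constants depend only on $\M$, $m$ and $\rho$.
\end{corollary}

\begin{proof}
By Lemma~\ref{kernel_lemma} in the Appendix, Theorem~\ref{stable} applies to $(\chi_\xi)_{\xi\in\Xi}$. Hence so do Theorem~\ref{main} and Corollary~\ref{nearbest}.
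\end{proof}

\section{Conclusion}\label{Conclusion}

Each hypothesis of the main theorem has a clear role. Locality makes the error caused by the weight of order $\theta$. Stability in $L_2$ absorbs that error. The polynomial growth of balls makes the weight integrable, uniformly in $\Xi$, however small $\theta$ has to be.

The estimate (\ref{ptw}) also says that least squares approximation is local: a change in $f$ at distance $r$ from $z$ affects $T_\Xi f(z)$ by an amount exponentially small in $r/q$. We have not tried to optimize the rate of this decay, or the power of $C_1/c_1$ in Theorem~\ref{main}.

\section{Appendix}\label{Appendix}

This section serves only Corollary~\ref{kernels}. Constants denoted by $C$ depend only on $\M$, $m$ and $\rho$. We use three known facts.
\begin{enumerate}
\item[(a)] {\em Decay of Lagrange functions} \cite[Proposition 4.5]{HNW}. There are $h_*,C_1,\nu>0$, depending only on $\M$, $m$ and $\rho$, such that $(\chi_\xi)_{\xi\in\Xi}$ satisfies Assumption~\ref{Decay} whenever $h\le h_*$ and $h/q\le\rho$.
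\item[(b)] {\em Normal coordinates} \cite[Section 3]{HNW}. For $x\in\M$ and $r\le\inj/2$, the $W_2^m$ norm of a function $F$ on $B(x,r)$ is equivalent to the Euclidean $W_2^m$ norm of $F\circ\Exp_x$ on $B(0,r)$, with constants depending only on $\M$ and $m$.
\item[(c)] {\em Sobolev embedding} \cite[Theorems 4.12 and 5.2]{AF}. Since $m-d/2\ge1/2$, every $F\in W_2^m(B)$ on the unit ball $B\subset\reals^d$ satisfies
$$|F(y)-F(0)|\le C|y|^{1/4}\bigl(\|F\|_{L_2(B)}+\|\nabla^mF\|_{L_2(B)}\bigr),\qquad y\in B.$$
\end{enumerate}

\begin{lemma}\label{kernel_lemma}
If $h/q\le\rho$, then $(\chi_\xi)_{\xi\in\Xi}$ satisfies Assumptions \ref{Lagrange}, \ref{Decay} and \ref{Holder}, with $\epsilon=1/4$ and with constants depending only on $\M$, $m$ and $\rho$.
\end{lemma}

\begin{proof}
Assumption~\ref{Lagrange} holds by definition. Put $r:=q\,\inj/\diam\M$, so that $r\le\min(q,\inj/2)$. Fix $\psi\in C_c^\infty(B)$ with $\psi(0)=1$. The bump function $\psi(r^{-1}\Exp_\xi^{-1}(\cdot))$, extended by zero outside $B(\xi,r)$, agrees with $\chi_\xi$ on $\Xi$. By (b) and the minimality of $\chi_\xi$, we obtain the familiar bound
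\begin{equation}\label{energy}
\|\chi_\xi\|_{W_2^m(\M)}\le Cr^{d/2-m}.
\end{equation}

If $h\le h_*$, Assumption~\ref{Decay} is (a). Otherwise $q>h_*/\rho$. Then $|\chi_\xi|\le C$, by (\ref{energy}) and the embedding $W_2^m(\M)\subset C(\M)$, while $e^{-\nu\inj/q}$ is bounded below. So the assumption again holds, after enlarging $C_1$.

Finally, fix $x\in\M$ and put $F(y):=\chi_\xi(\Exp_x(ry))$ for $y\in B$. We have $|F|\le C_1$, and by (b) and (\ref{energy}),
$$\|\nabla^mF\|_{L_2(B)}\le Cr^{m-d/2}\|\chi_\xi\|_{W_2^m(\M)}\le C.$$
Now (c) gives $|\chi_\xi(x')-\chi_\xi(x)|\le C(\dist(x,x')/r)^{1/4}$ when $\dist(x,x')<r$. For $\dist(x,x')\ge r$ the same bound follows from $|\chi_\xi|\le C_1$. As $r/q$ depends only on $\M$, this is Assumption~\ref{Holder}.
\end{proof}

\end{document}
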